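\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\sla}[1]{#1 \! \! \! /}
\newcommand{\Dsl}{\Delta \! \! \! \! / \,}
\newcommand{\Nf}{N_{\!f}}
\newcommand{\MSbar}{\overline{\mbox{MS}}}

\begin{document}
\title{Four loop $\Nf^2$ anomalous dimension of the non-singlet transversity
operator for arbitrary moment from the $O(1/\Nf^2)$ critical theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We determine the difference between the anomalous dimensions of
the flavour non-singlet twist-$2$ transversity and Wilson operators at
$O(1/\Nf^2)$ in QCD, for arbitrary moment and to all orders in the coupling
constant. Combined with the known Wilson operator result, this gives the
complete $\Nf^2$ term of the four loop $\MSbar$ transversity anomalous dimension
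in terms of harmonic sums. The corresponding Landau gauge RI$^\prime$ terms are
recorded for the third and fourth moments.

\section{Introduction.}

The scale dependence of the moments of parton distributions is governed by the
anomalous dimensions of twist-$2$ operators. The same quantities are needed to
run lattice matrix elements from the RI$^\prime$ scheme, where they are measured,
to a reference scale in the $\MSbar$ scheme. For this purpose Gracey renormalized
the moments $n=3$ and $4$ of the non-singlet Wilson and transversity operators at
three loops in both schemes, \cite{1}. Since then the two operators have fared
differently. For the Wilson operator the three loop result of \cite{2} was
followed at four loops by low moments, \cite{3,4}, by the $\Nf^2$ terms for all
$n$, \cite{5}, and recently by the complete expression, \cite{6}. Four loop
running is now used on the lattice, \cite{7}. For transversity the one and two
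loop results, \cite{8,9}, have been extended to all $n$ at three loops,
\cite{10,11,12}. At four loops, however, we are aware only of the first moment,
which is the tensor current, \cite{3,13}, and of the leading $\Nf^3$ term,
\cite{14}.

That last term was obtained with the large $\Nf$ critical point method,
\cite{15,16}, which fixes the coefficient of $\Nf^{L-1}$ at $L$ loops for every
$L$. At the next order, $\Nf^{L-2}$, the non-abelian interactions enter. The
quark and quark mass exponents are known there, \cite{17}, but we know of no such
QCD result for operators of arbitrary spin. Here we compute the difference of
the transversity and Wilson exponents at this order in closed form. The
difference is tractable because only graphs with a gluon passing from one side
of the operator to the other contribute, and because all corrections to the
gluon propagator can be eliminated using the first moment. With \cite{5} we then
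obtain both colour structures of the four loop $\Nf^2$ transversity term for all
$n$. The four loop terms with fewer powers of $\Nf$ are not determined.

Section $2$ sets up the critical theory and section $3$ evaluates the graphs.
The all orders result, (\ref{main}), and its four loop consequence,
(\ref{four}), are given in section $4$ together with checks. We convert to the
RI$^\prime$ scheme in section $5$ and conclude in section $6$. Two appendices
treat the gluon $3$-point function and the harder integrals.

\section{Critical point formalism.}

We work in $d=4-2\epsilon$ Euclidean dimensions with $a=\alpha_s/(4\pi)$ and the
normalization of \cite{1}. Contracting with a null vector $\Delta$, and with a
vector $e$ orthogonal to it, the operators are
$\bar\psi\Lambda(\Delta\cdot D)^{n-1}\psi$ with a traceless flavour matrix
understood. Here $\Lambda=\Dsl$ in the Wilson ($W$) case and
$\Lambda=\sla{e}\Dsl$ for transversity ($T$). With $\lambda=1-\epsilon$,
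\begin{equation}
\Dsl\Lambda=\Lambda\Dsl=0 ~,\qquad \gamma^\mu\Lambda\gamma_\mu=c\Lambda ~,\qquad
c_W=-2\lambda ~,\qquad c_T=-2\epsilon ~.
\end{equation}
We write $\bar x=1-x$ and $S(x)=\psi(x+1)-\psi(1)$, and abbreviate
\begin{gather}
N=n-1 ~,\qquad m=n-\epsilon ~,\qquad J=m(m+1) ~,\qquad \ell=\frac{c^2}{2J} ~,
\nonumber\\
H_k=\sum_{i=1}^k\frac{1}{\lambda+i} ~,\qquad H=H_N ~,\qquad
s=H+\frac{1}{\lambda} ~,\qquad K=\sum_{k=1}^N\frac{H_{k-1}}{\lambda+k} ~.
\end{gather}

In the large $\Nf$ limit $\hat a=\frac43T_F\Nf a$ is held fixed. The non-trivial
zero of the $d$-dimensional $\beta$-function, \cite{18}, is at
\begin{equation}
\epsilon=\hat a+\left[\left(3\hat a-\tfrac{11}{4}\hat a^2+\ldots\right)C_F
+\left(-\tfrac{11}{3}+5\hat a-\tfrac{79}{24}\hat a^2+\ldots\right)C_A\right]a
+O(1/\Nf^2)
\label{fix}
\end{equation}
where the bracket is known to all orders, \cite{19}. An $\MSbar$ anomalous
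dimension does not depend explicitly on $\epsilon$, so it is recovered from its
critical value by substituting (\ref{fix}). The critical value can be computed
with the Yang-Mills term omitted from the Lagrangian, the gluon propagator and
self-interactions being generated by quark loops, \cite{17,20}.

Our Feynman rules are $-\sla{k}/k^2$ for a quark, $\gamma^\mu T^a$ for a vertex
and $d^dk/\pi^{d/2}$ for a loop. With $f(x)=x^N$ and $x=\Delta\cdot k$ the
operator is $\Lambda f(x)$. Its one gluon vertex is $\Lambda\Delta^\mu T^af[x,x']$,
where $f[x,x']=(f(x)-f(x'))/(x-x')$. Inverting the quark loop gives, up to a
longitudinal term, the gluon propagator
\begin{equation}
y\,\eta^{\mu\nu}\int_0^\infty d\alpha\,\alpha^{\lambda+\delta-1}e^{-\alpha q^2}~,
\qquad
y=\frac{\epsilon\,\Gamma(4-2\epsilon)}
{8T_F\Nf\,\Gamma(1+\epsilon)\Gamma(1-\epsilon)\Gamma^2(2-\epsilon)}
\label{prop}
\end{equation}
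where $\delta$ is the regulator. The critical anomalous dimension is
\begin{equation}
\gamma=-\,C_F\left[h_1y+\left(C_Fh_F+\tfrac12C_Ah_A\right)y^2\right]+O(1/\Nf^3)~.
\label{gam}
\end{equation}
A graph of order $y^L$ contributes $L$ times the residue of its simple pole in
$\delta$ after subtraction of subdivergences, \cite{17,21}.

Two kinds of term need not be computed. Those independent of $c$ cancel in
$\gamma_T-\gamma_W$. They include the quark self-energy and all graphs in which
no gluon line or $3$-point function joins the quark lines on opposite sides of
the operator. Next, the ultraviolet poles can be extracted at $p^2=0$, where $p$
is the external momentum, with the infrared cutoff $\alpha<1$. The one loop
graphs are then exactly $h_1/\delta$ for any $\delta$. A correction to the gluon
propagator has the form (\ref{prop}) with another amplitude and regulator, so it
contributes a multiple of $h_1$, whose $c$-dependent part is $\ell$. We therefore
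write $\simeq$ for equality up to terms independent of $c$ and terms
$k(\epsilon)\ell$, with $k$ independent of $n$ and $c$. The total $k$ is
eliminated in section $4$.

Longitudinal terms can be dropped in the same sense, by the mechanism of the
pinch technique, \cite{22}. Up to the quark equation of motion, the quark line
with the operator inserted is invariant under $\delta A_\mu=D_\mu\chi$. So
attaching $\partial_\mu\chi$ in all possible ways is equivalent, up to a sign, to
replacing one of the other gluons by its commutator with $\chi$. A term of the
gluon $3$-point function which is longitudinal in one leg thus collapses to a
propagator correction. The longitudinal part of a propagator in a two gluon
graph does so too, on applying the identity at both of its ends.

It remains to specify the gluon $3$-point function. Let $q_1$, $q_2$, $q_3$ flow
into the quark line at successive vertices with indices $\mu$, $\nu$, $\rho$.
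Appendix A shows that, apart from longitudinal terms and the factor
$\frac12C_FC_Ay^2$, it is
\begin{equation}
W^{\mu\nu\rho}\int d^3\alpha\,
(\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1)^{\lambda+\delta-1}
e^{-\sum\alpha_iq_i^2}~-~\frac{\epsilon}{2\lambda^2}\,{\cal T}^{\mu\nu\rho} ~.
\label{three}
\end{equation}
Here ${\cal T}$ is given in (\ref{Tdef}) and $W$ is the Yang-Mills tensor
\begin{gather}
W^{\mu\nu\rho}=\eta^{\nu\rho}(q_2-q_3)^\mu+L^{\mu\nu\rho}+2M^{\mu\nu\rho} ~,
\nonumber\\
L^{\mu\nu\rho}=\eta^{\mu\nu}q_3^\rho-\eta^{\rho\mu}q_2^\nu ~,\qquad
M^{\mu\nu\rho}=\eta^{\mu\nu}q_1^\rho-\eta^{\rho\mu}q_1^\nu ~.
\label{W}
\end{gather}
The propagator (\ref{prop}) and the first term of (\ref{three}) are the Feynman
gauge correlators of $(4-2\delta)$-dimensional Yang-Mills theory restricted to a
$d$-dimensional subspace, as in reduced QED, \cite{23}. This is seen by
integrating over the transverse momenta. Hence the regularization respects the
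Ward identity relating them.

\section{Evaluation of the graphs.}

The operator and its adjacent propagators have the numerator
$\Phi(k)=\sla{k}\Lambda\sla{k}f$, which obeys
\begin{equation}
\partial^2\Phi=2c\Lambda f ~,\qquad
\gamma^\mu(\partial_\mu\partial_\nu\Phi)\gamma^\nu
=\left[4(m+1)(m+2)-c^2\right]\Lambda f ~.
\label{lap}
\end{equation}
The first relation splits $\Phi$ into harmonic polynomials, for which one loop
integrals are standard. Put
$t_j=\Gamma(j+1-\epsilon)/\Gamma(j+1-\epsilon-\delta)$ and omit a factor
$C_Fy\,\Gamma(\delta)\Gamma(1-\delta)(k^2)^{-\delta}$. The corrections to the
operator and to the inverse quark propagator are respectively
\begin{equation}
\left[\left(\frac{c^2(1-\delta)t_n}{2m(m+1-\delta)}
-\sum_{j=2}^n\frac{4t_j}{j-\epsilon}\right)\Lambda
+\frac{c\,\delta\,t_n}{m+1-\delta}\frac{\sla{k}\Lambda\sla{k}}{k^2}\right]f ~,
\qquad \frac{2\lambda t_1}{\lambda+1-\delta}\,\sla{k} ~.
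\label{one}
\end{equation}
So $h_1=\ell-4H-2\lambda/(\lambda+1)$, which is the result of \cite{14,16}. The
term $\ell$ comes from the ladder graph.

The nested two loop graphs follow by inserting (\ref{one}) in the ladder, with
the self-energy on either quark line. The outer loop turns the two operator
structures into $\ell\Lambda$ and $(c/m)\Lambda$, each multiplied by
$\Gamma(m-\delta)/(2\delta\Gamma(m))$. For the counterterm it gives $\ell/\delta$.
Expanding in $\delta$,
\begin{equation}
I_{\rm nest}\simeq\ell^2\left[\frac1m+\frac1{m+1}-1\right]
+4\ell\left[K-\frac Hm+\frac{\lambda}{\lambda+1}\left(H-\frac1m\right)\right] ~.
\label{nest}
\end{equation}

For the other graphs we set $p^2=0$ and $\Delta\cdot p=1$. The incoming quark
splits into a gluon and a quark of momentum $k_1$. Let their Schwinger
parameters sum to $A_1$, with $\alpha_1=uA_1$ for the gluon. Define $k_3$, $A_3$
and $\alpha_3=vA_3$ likewise at the outgoing leg, and let $A_2$ belong to the
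central line. Put $B=\sum1/A_i$ and $\omega_i=1/(A_iB)$. The quark momenta are
then Gaussian variables with means $x_ip$ and covariances
$\frac12BC_{ij}\eta^{\mu\nu}$, where $C_{ii}=\omega_i\bar\omega_i$. If the central
line is a quark, of momentum $k_2$, then with $\tau=u+v-1$
\begin{gather}
x_1=u-\tau\omega_1 ~,\quad x_2=\tau\omega_2 ~,\quad x_3=v-\tau\omega_3 ~,\quad
w=uv\omega_2 ~,\nonumber\\
C_{12}=\omega_1\omega_2 ~,\quad C_{23}=\omega_2\omega_3 ~,\quad
C_{13}=-\omega_1\omega_3 ~.
\end{gather}
If it is the middle gluon of the first term of (\ref{three}), then
\begin{equation}
x_1=u\bar\omega_1+v\omega_1 ~,\quad x_3=v\bar\omega_3+u\omega_3 ~,\quad
w=uv\omega_2+u\omega_3+v\omega_1 ~,\quad C_{13}=\omega_1\omega_3 ~.
\end{equation}
In both cases the $B$ integral gives the overall pole $1/(2\delta)$ and leaves
the measure $d\mu/(\omega_1\omega_3)$, where
$d\mu=w^{\lambda-1}du\,dv\,d\omega_1d\omega_3$. Doubling the propagator of $k_1$
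or $k_2$ supplies a factor $\bar u/\omega_1$ or $1/\omega_2$. By (\ref{lap}) and
Wick's theorem, the logarithmically divergent averages are
\begin{align}
\langle\sla{k}_i\sla{k}_j\Phi(k_l)\rangle&=\tfrac14c\left[
C_{ll}\left(dC_{ij}f+2x_jC_{il}f'\right)+2C_{il}C_{jl}f\right]\Lambda ~,
\nonumber\\
\langle\sla{k}_i\Phi(k_l)\sla{k}_j\rangle&=\tfrac14\left[
c^2(C_{ll}C_{ij}-C_{il}C_{jl})+4(m+1)(m+2)C_{il}C_{jl}\right]f\Lambda
\label{wick}
\end{align}
and the mirror image of the first, with $f$ evaluated at $x_l$.

Subdivergences occur at $\omega_i\to0$ for $i=1$ or $3$. Write the regulating
factor of the graph as $(\alpha_i^2\rho)^\delta$, so that in this limit $\rho$ is
the sum of the other gluon parameters divided by $\alpha_i$. The singular term
$d\alpha_id\rho/(\alpha_i\rho)$, integrated over $\alpha_i,\rho<1$, gives
$1/(2\delta^2)$ and its counterterm gives $-1/\delta^2$. Neither has a simple
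pole, and the remainder has only the overall divergence. So the contribution to
(\ref{gam}) is the parameter integral at $\delta=0$, cut off at $\rho>\rho_0$,
with $\ln\rho_0$ discarded. All integrals below are understood in this way.

Three graphs have the colour factor $C_F(C_F-\frac12C_A)$. The crossed ladder has
the operator on line $2$, and its numerator reduces to
$4\sla{k}_1\Phi\sla{k}_3+(4\lambda-4-c^2)\sla{k}_3\Phi\sla{k}_1
+2c(\Phi\sla{k}_3\sla{k}_1+\sla{k}_3\sla{k}_1\Phi)$. Then (\ref{wick}) gives
\begin{align}
I_X&=\int d\mu\,\Big\{\left[(4\lambda-c^2)\left((m+1)(m+2)\omega_2-\tfrac14c^2
\right)+c^2(2\omega_2-d\bar\omega_2)\right]f\nonumber\\
&\qquad\qquad+c^2\omega_2\bar\omega_2\left(u/\omega_1+v/\omega_3-2\tau\right)f'
\Big\}
~=~(4\lambda-c^2)\left(1-\tfrac12\ell\right)R_n-\frac{4\ell}{m^2} ~.
\label{IX}
\end{align}
Here the $\omega_2$ integral factorizes, the singular terms produce $u\ln(v/u)$
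and its mirror image, which are removed by parts, and we have introduced the
first of
\begin{equation}
R_n=\int_0^1\!du\,dv\,(uv)^{-\epsilon}\tau^{n-1} ~,\qquad
Q_n=\int_0^1\!du\,dv\,(uv)^{-\epsilon}\frac{(uv)^n-\tau^n}{\bar u\bar v} ~.
\end{equation}
Both are rational in $\epsilon$, since $Q_0=0$ and integration by parts yields
\begin{equation}
(n+1-2\epsilon)R_n+NR_{n-1}=\frac2m ~,\qquad
Q_n-Q_{n-1}=\frac1{m^2}-\frac{2N}{m}R_{n-1} ~.
\label{rec}
\end{equation}

The ladder with a vertex correction has the operator on line $1$ and numerator
$4\epsilon\sla{k}_3\Phi\sla{k}_2-4\sla{k}_2\Phi\sla{k}_3
+2c(\sla{k}_2\sla{k}_3-\epsilon\sla{k}_3\sla{k}_2)\Phi$. With $\omega=\omega_1$
and $z=\omega_2/\bar\omega$,
\begin{equation}
I_V\simeq c^2\!\int du\,dv\,d\omega\,dz\,(uv)^{\lambda-1}\bar u\,z^\lambda
\bar\omega^{\lambda+1}\left[\left(\frac{\lambda^2\bar\omega}{\omega}-2\lambda
\right)f+\lambda\bar\omega\,\partial_\omega f+\frac{v}{\bar z}f'\right] .
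\end{equation}
After integration by parts the first two terms combine into $\lambda^2f/\omega$,
the boundary term being a constant times $\ell$. Now set $u\bar\omega=\xi t$ and
$\omega=\xi\bar t$. The cutoffs do not involve $\xi$, whose integral is $1/J$.
With $X=1-v\bar t$ and $w=vt$, so that $0<w<X<1$,
\begin{equation}
I_V\simeq2\ell\left[-\frac{\lambda H}{\lambda+1}+\int dX\,dw\,w^{\lambda-1}f'(X)
\left(\ln\frac{w}{(\bar X+w)\bar X}-S(\lambda)\right)\right] .
\label{IV}
\end{equation}
In the third graph a gluon runs from the operator to the outgoing leg, across a
ladder vertex. The only $c$-dependent part of its numerator is
$-c\Dsl\sla{k}_3\sla{k}_2\Lambda\sla{k}_1f[x_1,x_2]$. Its average is
$-c^2(x_3C_{12}-x_2C_{13})f[x_1,x_2]\Lambda$, so
\begin{equation}
I_O\simeq-\,c^2\int d\mu\,\frac{v\omega_2}{\omega_3}f[x_1,x_2] ~.
\label{IO}
\end{equation}
This is evaluated in appendix B. Including mirror images,
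\begin{align}
I_X+2I_V+2I_O&\simeq{\cal N}-4\ell\left[K+\frac Hm+\frac{\lambda H}{\lambda+1}
\right] ,\nonumber\\
{\cal N}&=\ell\left[4Q_n+\frac{4s}{J}-2\left(J+4+\lambda+\frac{2\lambda}{J}
\right)R_n\right]+\ell^2JR_n ~.
\label{cross}
\end{align}

We turn to the first term of (\ref{three}), starting with the operator on line
$1$. The terms of (\ref{W}) other than $L$ give
\begin{equation}
I_B\simeq c^2\int d\mu\,\bar u\left[\frac{\lambda\omega_2}{\omega_1}f(x_1)
-\bar\omega_1\left(\frac{x_3\bar\omega_1}{\omega_3}+\bar x_1\right)f'(x_1)\right].
\label{IB}
\end{equation}
The terms in $L$ cancel a quark propagator. Cancelling that of $k_3$ leaves a
gluon propagator correction. Cancelling one of those of $k_1$ leaves
$-\gamma^\mu\sla{k}_3\Lambda\sla{k}_1\gamma_\mu f(x_1)$, and the mirror graph gives
the same with $f(x_3)$. When the middle gluon ends on the operator, the only
$c$-dependent term is this same Dirac structure multiplied by
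$(\bar x_1+\bar x_3)f[x_1,x_3]$. With $\phi(x)=\bar xf(x)$ the three add up to
\begin{equation}
I_M\simeq c^2\int d\mu\,\phi[x_1,x_3] ~.
\label{IM}
\end{equation}
Appendix B evaluates these integrals, and appendix A gives the total
contribution $I_{\cal T}$ of ${\cal T}$. The results are
\begin{gather}
2I_B+I_M\simeq-\,4\ell\left[\Xi_n+K+\frac Hm+\frac{\lambda H}{\lambda+1}\right] ,
\qquad I_{\cal T}\simeq-\,4\ell H ~,\nonumber\\
\Xi_n=\sum_{k=1}^N\left[\frac{H_k}{k}+\frac{H_{k-1}}{k+2\lambda}\right]-2K ~.
\label{nonab}
\end{gather}
Collecting the colour factors in (\ref{nest}), (\ref{cross}) and (\ref{nonab}),
\begin{align}
h_F&\simeq{\cal N}+\ell^2\left[\frac1m+\frac1{m+1}-1\right]
-\frac{4\ell}{m}\left[2H+\frac{\lambda}{\lambda+1}\right] ,\nonumber\\
h_A&\simeq-\,{\cal N}-4\ell\,\Xi_n+\frac{2\epsilon}{\lambda^2}\ell H ~.
\label{h}
\end{align}

\section{Anomalous dimensions.}

We now subtract the two cases, using $\ell_W-\ell_T=2(1-2\epsilon)/J$ and
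$\ell_W+\ell_T=2(\lambda^2+\epsilon^2)/J$. The constant $k(\epsilon)$ is fixed at
$n=1$, where $\gamma_W$ vanishes by current conservation. This gives our main
result,
\begin{equation}
\gamma_T^{(n)}-\gamma_W^{(n)}=\frac{\lambda(\lambda+1)}{J}\gamma_T^{(1)}
+\frac{(1-2\epsilon)C_Fy^2}{J}\Big[2C_F(F_n-F_1)+C_A(G_n-G_1)\Big]+O(1/\Nf^3)
\label{main}
\end{equation}
where
\begin{align}
F_n&=P_n+\frac{2(\lambda^2+\epsilon^2)}{J}\left[\frac1m+\frac1{m+1}-1\right]
-\frac4m\left[2H+\frac{\lambda}{\lambda+1}\right] ,\nonumber\\
G_n&=-\,P_n-4\Xi_n+\frac{2\epsilon H}{\lambda^2} ~,\nonumber\\
P_n&=4Q_n+\frac{4s}{J}-2\left[J+4+\epsilon(1-2\epsilon)+\frac{2\lambda}{J}\right]
R_n ~.
\end{align}
At $n=1$ the vector $\Delta$ plays no role, so (\ref{h}) also applies to
$\bar\psi\psi$. This has $c=d$ and anomalous dimension $-\gamma_m$, where
$\gamma_m=3C_Fa+\ldots$ is that of the quark mass. Eliminating $k(\epsilon)$
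between it and the tensor current gives, to the same accuracy,
\begin{equation}
\gamma_T^{(1)}=\frac{1-2\epsilon}{3-2\epsilon}\gamma_m
-\frac{16(1-2\epsilon)C_Fy^2}{\lambda(\lambda+1)^2}\left[\left(\frac2\lambda
+\frac1{\lambda+1}\right)C_F-\frac{\lambda+1}{2\lambda}C_A\right] .
\label{tensor}
\end{equation}
Since $\gamma_m$ is known in $d$ dimensions at $O(1/\Nf^2)$, \cite{17},
(\ref{main}) and (\ref{tensor}) determine the $\Nf^{L-2}$ term of
$\gamma_T^{(n)}-\gamma_W^{(n)}$ for every loop order $L$ and every $n$.

To reach four loops we expand to second order in $\epsilon$. Substituting
(\ref{fix}) and the four loop $\gamma_m$ of \cite{24} in (\ref{tensor}) gives
\begin{align}
\gamma_T^{(1)}={}&\left[1-\tfrac{13}{6}\hat a-\tfrac34\hat a^2+\ldots\right]C_Fa
\nonumber\\
&+\left[-\tfrac{19}{2}+\left(\tfrac{49}{6}+12\zeta(3)\right)\hat a
+\left(\tfrac{284}{9}-46\zeta(3)+18\zeta(4)\right)\hat a^2+\ldots\right]C_F^2a^2
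\nonumber\\
&+\left[\tfrac{257}{18}-\left(\tfrac{251}{9}+12\zeta(3)\right)\hat a
+\left(\tfrac{97}{72}+46\zeta(3)-18\zeta(4)\right)\hat a^2+\ldots\right]C_FC_Aa^2~.
\label{tenser}
\end{align}
We use harmonic sums of argument $n$, defined by
$S_{\pm r,\ldots}(n)=\sum_{i=1}^n(\pm1)^ii^{-r}S_{\ldots}(i)$. Iterating
(\ref{rec}), and shifting the summation indices in $\Xi_n$, we have up to
$O(\epsilon^3)$ terms
\begin{align}
R_n&=\frac{1-(-1)^n\left[1+2\epsilon S_1+\epsilon^2(4S_{1,1}+2S_{-2})\right]}
{n(n+1-2\epsilon)} ~,\qquad s=S_1+\epsilon S_2+\epsilon^2S_3 ~,\nonumber\\
Q_n&=-\,S_2-2S_{-2}-\epsilon\left(4S_3+2S_{-3}+4S_{-2,1}\right)\nonumber\\
&\quad-\epsilon^2\left(7S_4+2S_{-4}+4S_{-3,1}+4S_{-2,-2}+8S_{-2,1,1}\right) ,
\nonumber\\
\Xi_n&=S_2+\epsilon S_3+\epsilon^2(2S_{3,1}-S_4)
-\frac{(1-2\epsilon)s}{n(n+1-2\epsilon)}-\frac1{2\lambda^2} ~.
\label{exp}
\end{align}
The $O(a)$ part of (\ref{fix}) is needed only in the first term of (\ref{main}).
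In the second one may set $\epsilon=\hat a$ and
$y=a(1-\frac53\hat a-\frac13\hat a^2+\ldots)$. We extract the coefficient of
$a^2\hat a^2$ and add the Wilson operator result, which is given by equations
(2.12) and (3.1) to (3.3) of \cite{5}. Then
\begin{equation}
\left.\gamma_T^{(n)\,\MSbar}(a)\right|_{\Nf^2a^4}=\frac{128}{27}C_FT_F^2
\Big[C_F{\cal A}+(C_A-2C_F){\cal B}+(C_A-C_F){\cal Z}\Big]
\label{four}
\end{equation}
where, with $\eta=1/(n(n+1))$ and $\kappa=(2n+1)\eta^2$,
\begin{align}
{\cal A}={}&-12S_{1,3,1}+6S_{1,4}-12S_{2,3}-24S_{3,2}-30S_{4,1}+36S_5
+20S_{1,3}+40S_{2,2}+60S_{3,1}\nonumber\\
&-\tfrac{159}{2}S_4-\tfrac{38}{3}(S_{1,2}+S_{2,1})+\tfrac{287}{3}S_3
-\tfrac{1259}{12}S_2+\tfrac{2119}{48}S_1+\tfrac{381}{32}\nonumber\\
&+\tfrac92\eta S_2-\left(5\eta+\tfrac32\eta^2-\tfrac92\kappa\right)S_1
-52\eta-\tfrac94\eta^2+\tfrac{57}{4}\kappa ~,\\[1ex]
{\cal B}={}&-9S_{-5}-12S_{-4,1}-6S_{-3,-2}-12S_{-3,1,1}+6S_{1,-4}+12S_{1,-3,1}
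+12S_{1,-2,-2}\nonumber\\
&+24S_{1,-2,1,1}-6S_{1,3,1}+24S_{1,4}+6S_{2,-3}+12S_{2,-2,1}+9S_{2,3}+6S_{3,-2}
-3S_{3,2}\nonumber\\
&-6S_{4,1}+9S_5+20S_{-4}+20S_{-3,1}-20S_{1,-3}-40S_{1,-2,1}-30S_{1,3}
-20S_{2,-2}\nonumber\\
&+10S_{3,1}-\tfrac{73}{2}S_4-\tfrac{19}{3}S_{-3}+\tfrac{38}{3}S_{1,-2}
+\tfrac{619}{12}S_3-\tfrac{1585}{48}S_2+\tfrac{923}{96}S_1+\tfrac{193}{64}
\nonumber\\
&-3\eta S_{-2}+\tfrac34\eta S_2
-\left(\tfrac52\eta+\tfrac34\eta^2-\tfrac34\kappa\right)S_1
-\tfrac{245}{12}\eta+\tfrac52\eta^2+5\kappa-\tfrac32\eta\kappa\nonumber\\
&-(-1)^n\Big[\tfrac32\eta(S_{-2}+2S_{1,1})
-\left(\tfrac{13}{2}\eta+\tfrac32\eta^2-\tfrac32\kappa\right)S_1
+\tfrac{10}{3}\eta+\tfrac52\eta^2-\tfrac{13}{4}\kappa-\tfrac32\eta\kappa\Big] ,
\\[1ex]
{\cal Z}={}&\left(60S_1-18S_2-\tfrac{99}{4}\right)\zeta(3)
-\left(27S_1-\tfrac{81}{4}\right)\zeta(4) ~.
\end{align}
For the moments of interest on the lattice, the right side of (\ref{four}) is
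$C_FT_F^2$ times
\begin{align}
n=2:&\quad\frac{4082}{81}C_A+\frac{1400}{27}C_F
+\left(\frac{608}{3}\zeta(3)-96\zeta(4)\right)(C_A-C_F) ~,\nonumber\\
n=3:&\quad\frac{44770}{729}C_A+\frac{186104}{2187}C_F
+\left(288\zeta(3)-\frac{416}{3}\zeta(4)\right)(C_A-C_F) ~,\nonumber\\
n=4:&\quad\frac{1319413}{18225}C_A+\frac{895649}{8748}C_F
+\left(\frac{3184}{9}\zeta(3)-\frac{512}{3}\zeta(4)\right)(C_A-C_F) ~.
\label{low}
\end{align}
These also follow directly from (\ref{main}) and the fixed moments of \cite{4}.

No transversity result was used as input, so the existing ones provide checks.
First, (\ref{tenser}) agrees with the tensor current of \cite{13} through four
loops. In particular it reproduces the rational parts $4544/81$ and $194/81$ of
the coefficients of $C_F^2T_F^2\Nf^2a^4$ and $C_FC_AT_F^2\Nf^2a^4$. Second, at two
and three loops (\ref{main}) gives the following rational coefficients in
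$\gamma_T^{(n)}-\gamma_W^{(n)}$,
\begin{center}
\begin{tabular}{c|cccc}
$n$ & $C_F^2a^2$ & $C_FC_Aa^2$ & $C_F^2T_F\Nf a^3$ & $C_FC_AT_F\Nf a^3$\\ \hline
$2$ & $-19/54$ & $193/54$ & $-466/243$ & $-3122/243$\\
$3$ & $-151/144$ & $125/54$ & $473/1296$ & $-15551/1944$\\
$4$ & $-2899/18000$ & $179/150$ & $-289979/810000$ & $-394523/81000$
\end{tabular}
\end{center}
together with the term $32\eta\zeta(3)(C_F-C_A)C_FT_F\Nf a^3$. All agree with
\cite{1,14}. The last column tests the second term of (\ref{three}) at its
leading order in $\epsilon$. Finally, the Wilson expressions of \cite{5} contain
sums of weight three and four multiplied by inverse powers of $n$ and $n+1$.
Every such term is cancelled by (\ref{main}), although nothing in the derivation
was adjusted to achieve this.

\section{RI$^\prime$ scheme.}

In the Landau gauge the coupling constant and gauge parameter of the two schemes
coincide. If $C=Z^{{\rm RI}'}/Z^{\overline{\rm MS}}$ is the conversion function of
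the operator, then
$\gamma^{{\rm RI}'}=\gamma^{\overline{\rm MS}}-\beta\,\partial\ln C/\partial a$.
Writing $\ln C=\sum l_ka^k$ and $\beta=-\sum\beta_ka^{k+2}$, the four loop
coefficient changes by $3\beta_0l_3+2\beta_1l_2+\beta_2l_1$. The three loop
conversion functions in section $5$ of \cite{1} therefore suffice. With
(\ref{low}) they give
\begin{align}
\left.\gamma_T^{(3)\,{\rm RI}'}(a)\right|_{\Nf^2a^4}&=C_FT_F^2\left[
\left(\tfrac{3106969}{729}+\tfrac{11968}{27}\zeta(3)\right)C_A
+\left(\tfrac{10293788}{10935}-\tfrac{92224}{135}\zeta(3)\right)C_F\right] ,
\nonumber\\
\left.\gamma_T^{(4)\,{\rm RI}'}(a)\right|_{\Nf^2a^4}&=C_FT_F^2\left[
\left(\tfrac{35794679}{6480}+\tfrac{86936}{135}\zeta(3)\right)C_A
+\left(\tfrac{26816149}{21870}-\tfrac{125056}{135}\zeta(3)\right)C_F\right] .
\end{align}
The $\zeta(4)$ terms have cancelled, as they do for the tensor current,
\cite{13}.

\section{Discussion.}

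Equations (\ref{main}) and (\ref{tensor}) reduce the transversity anomalous
dimension at $O(1/\Nf^2)$ to that of the Wilson operator, for all moments and
loop orders. At four loops this supplies the whole $\Nf^2$ term. At five loops
any Wilson moment will yield the $\Nf^3$ term of the corresponding transversity
moment, by taking the same formulae one order further in $\epsilon$. The four
loop terms linear in $\Nf$ and independent of $\Nf$ remain to be computed, and
they are needed before the four loop running can be used numerically at physical
$\Nf$. The methods of \cite{6} appear suited to that task, and (\ref{four})
would then provide a test for every $n$ obtained by different means.

\appendix

\section{Gluon $3$-point function.}

At leading order the $3$-point function is the quark triangle with three
propagators attached. The triangle is a correlator of conserved currents in a
free conformal theory. For the colour factor $f^{abc}$, the conformal Ward
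identities allow two independent parity even structures, \cite{25,26}. One is the
transverse part of $W^{\mu\nu\rho}$ multiplied by
$\int_0^\infty dz\,z^{d/2}\prod_iq_i^\lambda K_\lambda(q_iz)$, \cite{26}, which is
the Yang-Mills vertex in anti-de Sitter space, \cite{27}. We attach the
propagators and use
$2(z/2q)^\lambda K_\lambda(qz)=\int d\alpha\,\alpha^{\lambda-1}
e^{-\alpha q^2-z^2/4\alpha}$. The $z$ integral then produces the first term of
(\ref{three}) at $\delta=0$.

For the other structure take points $r_i$, with $r_{ij}=r_i-r_j$, and form the
product of $\partial_1^\mu\ln(r_{12}^2/r_{13}^2)$ and its two cyclic images. This
is a conformal correlator of three vectors of dimension one, so amputating it
gives a conformal correlator of conserved currents. Six of its eight terms are
gradients in one of the points. The other two are
\begin{equation}
{\cal T}^{\mu\nu\rho}\propto\frac{r_{21}^\mu r_{32}^\nu r_{31}^\rho
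+r_{31}^\mu r_{21}^\nu r_{32}^\rho}{r_{21}^2r_{32}^2r_{31}^2} ~.
\label{Tdef}
\end{equation}

The two coefficients are fixed by expanding to first order in $q_1$. Remove the
propagator of leg $1$ and a factor $\Gamma(\lambda+1)/(k^2)^{\lambda+1}$, where
$k=\frac12(q_2-q_3)$. The first structure then tends to $W$. For the second,
contract (\ref{Tdef}) with a distant conserved source $j_\mu(r_1)$ and let
$A^\sigma(r_0)=\int d^dr_1\,j^\sigma(r_1)/r_{01}^2$. Expanding in $r=r_{32}$ about
the midpoint gives
\begin{equation}
\frac{r^\nu A^\rho+r^\rho A^\nu}{2r^2}
+\frac{r_\sigma(r^\nu\partial^\rho-r^\rho\partial^\nu)A^\sigma}{4r^2} ~.
\end{equation}
Shifting the arguments of $A^\rho$ and $A^\nu$ to $r_3$ and $r_2$ turns the first
term into $L$ acting on $-\frac14\ln r^2$. What remains is
$(r^\nu F^{\rho\sigma}-r^\rho F^{\nu\sigma})r_\sigma/(4r^2)$, which equals
$-\frac14F^{\rho\nu}\ln r^2$ up to gradients. So we can normalize ${\cal T}$ to
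tend to $L+M$, up to longitudinal terms of order $q_1$. It has no term
$\eta^{\nu\rho}k^\mu$, and the Ward identity therefore sets the coefficient of the
first structure to unity.

To isolate $M$ in the triangle, give legs $1$ and $3$ the same polarization. Take
it, the polarization of leg $2$ and $q_2$ to be mutually orthogonal, with $q_1$
along the polarization of leg $2$. After Feynman parametrization the term linear
in $q_1$, divided by the quark loop $2$-point function, is a $d$-independent
multiple of
\begin{equation}
\frac{\int_0^1dt\,\bar t\,(t\bar t)^{-\epsilon}\left[\lambda(1+\frac12\bar t)
-\epsilon(1-\frac12t)\right]}{\int_0^1dt\,(t\bar t)^{1-\epsilon}}
=\frac{4\lambda^2+\lambda-1}{\lambda} ~.
\end{equation}
This ratio is proportional to $\Gamma(\lambda+1)/\Gamma(\lambda)=\lambda$ times
the coefficient of $M$. That coefficient must be $2$ at $d=4$, where the pole of
the triangle is the Yang-Mills vertex. It is therefore
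$(4\lambda^2+\lambda-1)/(2\lambda^2)=2-\epsilon/(2\lambda^2)$, which establishes
(\ref{three}).

To find $I_{\cal T}$ we multiply (\ref{Tdef}) by
$(r_{21}^2r_{32}^2r_{31}^2)^{\delta'}$ with $3\delta'=2\delta$. The leading short
distance terms stay longitudinal. Hence the transverse part has no subdivergence
and is insensitive to this choice of regulator. If $r_2$ is at the operator,
each term of (\ref{Tdef}) reduces the Dirac matrices on one side of $\Lambda$ to
a scalar, so there is no $c$ dependence. If the operator lies between $r_1$ and
$r_2$, that quark line is proportional to
\begin{equation}
\frac{(\Delta\cdot r)^N}{(r^2)^{m+1}}\left[\sla{r}\Lambda\sla{r}
-\frac{c}{2m}r^2\Lambda\right] ,\qquad r=r_{21} ~,
\end{equation}
and the other quark line combines with (\ref{Tdef}) to give
$(r_{32}^2)^{\delta'-d/2}$. The $r_2$ integral is then a convolution with a
harmonic numerator of degree $n$. Up to a factor independent of $n$ it yields
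\begin{equation}
\frac{\Gamma(m+1-2\delta')}{\delta'\,\Gamma(m+1-\delta')}
=\frac1{\delta'}-\psi(m+1)+O(\delta') ~.
\end{equation}
The $r_{31}$ integral gives $(\ell-2)/(3\delta')$ in the normalization where the
one loop ladder is $\ell/\delta$. The subdivergence is that of $L$, which
multiplies the quark gluon vertex by $2/\delta'$. So the graph contributes
$-2\ell\psi(m+1)\simeq-2\ell H$, and adding its mirror image gives
$I_{\cal T}\simeq-4\ell H$.

\section{Parameter integrals.}

In (\ref{IO}) we change variables to $x_1$, $x_3$, $w$ and $v$, noting that
$x_2=x_1+x_3-1$. The weight multiplying $f[x_1,x_2]$ becomes
$w^{\lambda-1}/(\bar v|v-x_3|)$, with $v$ between $x_3$ and
$\bar x_1w/(w-x_1x_2)$. Near $v=x_3$ the cutoff variable is
$\rho=|v-x_3|w\bar x_3/(x_3|x_2|(x_1x_3-w))$. Integrating over $v$,
\begin{equation}
I_O\simeq-\,c^2\int_0^1dx_1dx_3\,\frac{f(x_1)-f(x_2)}{\bar x_3^2}
\int_{\max(0,x_2)}^{x_1x_3}dw\,w^{\lambda-1}
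\ln\frac{w\bar x_3^2}{x_1x_3(w-x_2)} ~.
\end{equation}
We split the numerator into $f(x_1)-f(w)$ and $f(w)-f(x_2)$ and accordingly write
$I_O\simeq-2\ell(D_1+D_2)$. In $D_1$ put $w=rx_1$, $x_1-w=\xi\bar x_3$ and
$x_1=\xi X$. Integrating over $\xi$, and by parts in $X$, gives
\begin{equation}
D_1=\int_0^1dr\,r^{\lambda-1}\frac{1-r^N}{\bar r}\left[\ln\bar r+S(m+1)-\frac1m
\right]-\int_{0<w<X<1}\!\!dX\,dw\,w^{\lambda-1}\frac{f(X)-f(w)}{\bar X+w} ~.
\end{equation}
The first integral is $K+H/\lambda-(s-1/m)/J$. The integral in (\ref{IV}), taken
by parts in $X$, is $H(1/\lambda-1/m)$ minus the same double integral, which
therefore cancels in $I_V+I_O$.

In $D_2$ we integrate over $\bar x_3$ at fixed $w$ and $X=x_2$. The limits are
$b_\pm=\frac12(\bar X\pm\sigma)$, with $\sigma^2=(1+X)^2-4w$, and the result is
\begin{equation}
P=\frac{2\sigma}{w-X}-\frac{\bar Xw}{X(w-X)}\ln\frac{b_+}{b_-}
+\frac{1+X}{X}\ln\frac{1-b_-}{1-b_+} ~.
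\end{equation}
It multiplies $w^{\lambda-1}(f(w)-f(X))$, which is homogeneous of degree $m-1$.
So under the integral $J$ may be replaced by $\theta(\theta+1)$ acting on $P$,
where $\theta=X\partial_X+w\partial_w$. There are no boundary terms, as $P$ and
$\theta P$ vanish at $\sigma=0$. Differentiation gives
$\theta(\theta+1)P=-(1+X^2)/(\sigma(w-X))$. Substituting $w=uv$ and $X=\tau$ and
using (\ref{rec}),
\begin{equation}
-D_2=\frac12\int_0^1du\,dv\,(uv)^{-\epsilon}(1+\tau^2)
\frac{(uv)^N-\tau^N}{\bar u\bar v}
=Q_n+\frac2{m^2}-\frac1J-\left(2+\frac\lambda J\right)R_n ~.
\end{equation}
Together with (\ref{IX}) and (\ref{IV}) this gives (\ref{cross}).

In (\ref{IB}) put $z=\omega_3/\bar\omega_1$, $u\bar\omega_1=\xi t$ and
$\omega_1=\xi\bar t$. Again the $\xi$ integral is $1/J$. The rescaled values of
$x_1$ and $w$ are $X=1-\bar v\bar t$ and $w=X-\bar vt\bar z$. The singularity at
$\bar t=0$ has $f(X)=1$, so subtracting it changes $I_B$ by a constant times
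$\ell$. At $z=0$ the cutoff variable is $z/(v\bar t)$. At fixed $X$ and $w$ the
integrand is rational in $v$, and partial fractions give
\begin{equation}
I_B\simeq-\,2\ell\left[\frac{\lambda H}{\lambda+1}+\int_{0<w<X<1}\!\!dX\,dw\,
w^{\lambda-1}f'(X)\left(\ln X+\frac1{\bar w}\ln\frac{\bar w}{X-w}
+\frac w{\bar w}\ln\frac{\bar w}{\bar X}\right)\right] .
\end{equation}
The three terms of the integral are $-N/(\lambda m^2)$,
$\sum_{k=1}^N(\psi(m)-\psi(m-k))/k$ and $\sum_{k=1}^NH_k/k$. Taking differences in
$N$ shows that the second equals the third plus $(s-1/m)/m-K$. Hence
\begin{equation}
I_B\simeq2\ell\left[K-\frac Hm-\frac{\lambda H}{\lambda+1}
-2\sum_{k=1}^N\frac{H_k}{k}\right] .
\label{IBres}
\end{equation}

In (\ref{IM}) we have $d\omega_1d\omega_3=dx_1dx_3/(u-v)^2$ and
$(x_1-w)/(x_3-w)=u\bar v/(v\bar u)$. Integrating over $v$ at fixed $x_1$, $x_3$
and $w$ leaves
\begin{equation}
I_M\simeq c^2\int dw\,dx_1dx_3\,w^{\lambda-1}\phi[x_1,x_3]\,U[x_1,x_3] ~,\qquad
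U(x)=\ln\frac{\bar x(x-w)}{x} ~,
\end{equation}
on the region $x_1x_3<w<\min(x_1,x_3)$. By symmetry we keep twice the
$\phi(x_1)$ term and integrate over $x_3$ as a principal value. With $X=x_1$ and
$w=rX$,
\begin{align}
I_M\simeq-\,2c^2\int_0^1dr\,dX\,\frac{r^{\lambda-1}X^{m-1}}{\bar r}
\Big[&\bar rX\ln X+(r-X)\ln|r-X|\nonumber\\
&-(1-rX)\ln(1-rX)+\bar r(1+X)\ln\bar r\Big] .
\end{align}
The bracket and its $X$ derivative vanish at $X=1$. Two integrations by parts
therefore give $I_M\simeq-4\ell Y_N$, where
\begin{equation}
Y_N=\int_0^1dr\;{\rm PV}\!\int_0^1dX\,\frac{r^\lambda X^m(1+X)}{(r-X)(1-rX)} ~.
\end{equation}
Since $(1-X^2)/((r-X)(1-rX))=1/(r-X)+X/(1-rX)$, we have
$Y_{N-1}-Y_N=H_N/N-H_{N-1}/(N+2\lambda)$. The constant $Y_0$ may be dropped, and
adding twice (\ref{IBres}) gives (\ref{nonab}).

\begin{thebibliography}{99}
\bibitem{1} J.A. Gracey, JHEP {\bf 0610} (2006), 040, hep-ph/0609231.
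\bibitem{2} S. Moch, J.A.M. Vermaseren \& A. Vogt, Nucl. Phys. {\bf B688} (2004),
101.
\bibitem{3} P.A. Baikov \& K.G. Chetyrkin, Nucl. Phys. Proc. Suppl. {\bf 160}
(2006), 76.
\bibitem{4} V.N. Velizhanin, arXiv:1112.3954; arXiv:1411.1331.
\bibitem{5} J. Davies, A. Vogt, B. Ruijl, T. Ueda \& J.A.M. Vermaseren,
arXiv:1610.07477.
\bibitem{6} T. Gehrmann, A. von Manteuffel, V. Sotnikov \& T.-Z. Yang,
arXiv:2604.09534.
\bibitem{7} C. Alexandrou et al., arXiv:2605.29998.
\bibitem{8} X. Artru \& M. Mekhfi, Z. Phys. {\bf C45} (1990), 669.
\bibitem{9} S. Kumano \& M. Miyama, Phys. Rev. {\bf D56} (1997), R2504;
A. Hayashigaki, Y. Kanazawa \& Y. Koike, Phys. Rev. {\bf D56} (1997), 7350;
W. Vogelsang, Phys. Rev. {\bf D57} (1998), 1886.
\bibitem{10} J.A. Gracey, hep-ph/0611071.
\bibitem{11} V.N. Velizhanin, Nucl. Phys. {\bf B864} (2012), 113.
\bibitem{12} J. Bl\"umlein, P. Marquard, C. Schneider \& K. Sch\"onwald,
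arXiv:2107.06267.
\bibitem{13} J.A. Gracey, arXiv:2208.14527.
\bibitem{14} J.A. Gracey, Nucl. Phys. {\bf B667} (2003), 242.
\bibitem{15} A.N. Vasil'ev, Yu.M. Pis'mak \& J.R. Honkonen, Theor. Math. Phys.
{\bf 46} (1981), 104; {\bf 47} (1981), 465.
\bibitem{16} J.A. Gracey, Phys. Lett. {\bf B322} (1994), 141.
\bibitem{17} M. Ciuchini, S.\'E. Derkachov, J.A. Gracey \& A.N. Manashov,
hep-ph/9903410; hep-ph/9912221.
\bibitem{18} O.V. Tarasov, A.A. Vladimirov \& A.Yu. Zharkov, Phys. Lett.
{\bf B93} (1980), 429.
\bibitem{19} J.A. Gracey, Phys. Lett. {\bf B373} (1996), 178.
\bibitem{20} A. Hasenfratz \& P. Hasenfratz, Phys. Lett. {\bf B297} (1992), 166.
\bibitem{21} S.\'E. Derkachov \& A.N. Manashov, Nucl. Phys. {\bf B522} (1998),
301.
\bibitem{22} J.M. Cornwall, Phys. Rev. {\bf D26} (1982), 1453.
\bibitem{23} E.V. Gorbar, V.P. Gusynin \& V.A. Miransky, Phys. Rev. {\bf D64}
(2001), 105028.
\bibitem{24} K.G. Chetyrkin, Phys. Lett. {\bf B404} (1997), 161;
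J.A.M. Vermaseren, S.A. Larin \& T. van Ritbergen, Phys. Lett. {\bf B405} (1997),
327.
\bibitem{25} H. Osborn \& A.C. Petkou, Annals Phys. {\bf 231} (1994), 311.
\bibitem{26} A. Bzowski, P. McFadden \& K. Skenderis, arXiv:1304.7760;
arXiv:1711.09105.
\bibitem{27} D.Z. Freedman, S.D. Mathur, A. Matusis \& L. Rastelli, Nucl. Phys.
{\bf B546} (1999), 96.
\end{thebibliography}

\end{document}
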